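# The small noise, small viscosity limit of nonconservative difference schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study three-point difference schemes, in nonconservative form, for a scalar conservation law with viscosity $\varepsilon$ and space–time white noise of variance $\varepsilon$. For the Burgers equation on a mesh $\delta\ll\varepsilon\ll1$, Hairer and Voss conjectured convergence to the entropy solution of an inviscid equation containing an additional source of order one. We prove this for every smooth flux and every bounded initial condition, through the formation of shocks. The only condition on the mesh is $\delta/\varepsilon\to0$, and it is necessary. For strictly upwind schemes with $\varepsilon\ll\delta$, we prove their prediction that noise and viscosity become irrelevant, and we identify the limit and its shock speeds. For smooth solutions, we also compute the crossover between the two regimes.

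## 1. Introduction

This article concerns finite difference approximations of
$$\partial_tu+f'(u)\,\partial_xu=\varepsilon\,\partial_x^2u+\sqrt\varepsilon\,\xi,\qquad x\in\mathbb T=\mathbb R/2\pi\mathbb Z,\tag{1.1}$$
where $\xi$ is space–time white noise and $\varepsilon$ tends to zero together with the mesh $\delta$.

At fixed viscosity $\nu$ and noise variance $\varsigma^2$, the limit of such approximations depends on the discretization of $\partial_xu$. The right-sided difference produces an additional drift $\varsigma^2f''(u)/(4\nu)$, and the left-sided difference produces the opposite one. This was predicted by Hairer and Voss [10] and proved by Hairer and Maas [7].

In (1.1) the ratio $\varsigma^2/\nu$ equals one, so the drift might survive the disappearance of the noise that causes it. For $f(u)=u^2/2$, Hairer and Voss made the following conjecture ([10, Section 4], Conjecture 6 in the arXiv version).

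1. If $\delta\ll\varepsilon\ll1$, the approximation converges to the entropy solution of $\partial_t\bar u+\frac12\partial_x\bar u^2=c/4$, with $c=1,0,-1$ for the right-sided, centred and left-sided differences.
2. If $\varepsilon\ll\delta$, noise and viscosity are irrelevant. After a shock forms, only upwind schemes are stable, and the nonconservative ones move shocks at the wrong speed.

We prove the first statement in full, and for a general flux. We prove the second for strictly upwind schemes. We also show that the noise is not irrelevant for downwind schemes, even before a shock forms.

The results of [7] were extended to nongradient systems with multiplicative noise in [8], and the optimal rate for additive noise was found in [9]. For conservative discretizations, see [1] and the recent works [4, 6]. All of these keep the viscosity fixed. Joint limits of small noise and viscosity appear in [14], but for conservative, spatially smoothed noise. The shock errors of deterministic nonconservative schemes were analysed in [11]. To our knowledge, the conjecture has remained open.

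### 1.1. Statement of the main results

Let $\delta=2\pi/N$, and let $W(\cdot,x)$ be independent standard Brownian motions indexed by the $N$ gridpoints $x\in\delta\mathbb Z/2\pi\mathbb Z$. Set
$$\nabla_\pm u(x)=u(x\pm\delta)-u(x),\qquad D_\delta=\frac{\nabla_+-\nabla_-}{2\delta},\qquad \Delta_\delta=\frac{\nabla_++\nabla_-}{\delta^2}.$$
We consider the schemes
$$du=\Big[\Big(\varepsilon+\frac\delta2\,q(u)\Big)\Delta_\delta u-f'(u)D_\delta u\Big]dt+\sqrt{\varepsilon/\delta}\;dW.\tag{1.2}$$
The choices $q=-f'$, $0$, $f'$ and $|f'|$ give the right-sided, centred, left-sided and upwind discretizations of $f'(u)\partial_xu$.

Grid functions are identified with step functions on the cells centred at the gridpoints, and $u(0)$ consists of the cell averages of a deterministic function $u_0$. Norms of $u$ are taken to be infinite after a possible explosion.

**Assumption 1.1.** The flux $f$ is smooth, $q$ is either smooth or equal to $|f'|$, and $u_0\in L^\infty(\mathbb T)$.

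No convexity or growth condition is imposed. Write $q'$ for the right derivative and put
$$\lambda=\frac\delta\varepsilon,\qquad S_\lambda=-\frac{q'}{4+2\lambda q},\qquad S_\infty=0.$$
The limiting equations have the form
$$\partial_t\bar u+\partial_xf(\bar u)=S(\bar u),\qquad \bar u(0)=u_0.\tag{1.3}$$
If $q=|f'|$, the source may have downward jumps. Then $S(\bar u)$ stands for a measurable function $\bar S$ with $S(\bar u+)\le\bar S\le S(\bar u-)$. An *entropy solution* is bounded on compact time intervals, continuous in time with values in $L^1$, and satisfies
$$\partial_tm(\bar u)+\partial_x\int_0^{\bar u}m'f'\le m'(\bar u)\,\bar S$$
in the sense of distributions for every smooth convex $m$.

Let $k^-$ and $k^+$ solve $\dot k=S_0(k)$, starting from $\operatorname{ess\,inf}u_0$ and $\operatorname{ess\,sup}u_0$. Let $T_*\in(0,\infty]$ be the first time at which one of them blows up. For $S=S_0$, equation (1.3) has a unique entropy solution on $[0,T_*)$; see Section 3.1.

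**Theorem 1.2.** *Suppose that $\varepsilon\to0$ and $\delta/\varepsilon\to0$. Let $\bar u$ be the entropy solution of (1.3) with $S=-q'/4$. Then, for every $T<T_*$ and $1\le p<\infty$,*
$$\sup_{t\le T}\|u(t)-\bar u(t)\|_{L^p}\longrightarrow0\quad\text{in probability}.\tag{1.4}$$

**Theorem 1.3.** *Suppose that $\delta\to0$ and $\varepsilon/\delta\to0$, where $\varepsilon=0$ is allowed. Assume that $q=|f'|>0$ near $[\operatorname{ess\,inf}u_0,\operatorname{ess\,sup}u_0]$, and let $\Phi'=1/f'$ there. Then (1.4) holds for all $T,p<\infty$ with $\bar u=\Phi^{-1}(U)$, where $U$ is the entropy solution of*
$$\partial_tU+\partial_x\Phi^{-1}(U)=0,\qquad U(0)=\Phi(u_0).$$

**Theorem 1.4.** *Suppose that $\varepsilon,\delta\to0$ and $\delta/\varepsilon\to\lambda_*\in[0,\infty]$. Let $\bar u$ be a smooth solution of (1.3) on $[0,T]$ with $S=S_{\lambda_*}$. Assume that, near the range of $\bar u$, the function $q$ is smooth and*
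$$\lambda_*(|f'|-q)<2\quad\text{if }\lambda_*<\infty,\qquad q=|f'|>0\quad\text{if }\lambda_*=\infty.$$
*Then (1.4) holds with $p=\infty$.*

Here is what these results give for $f(u)=u^2/2$. In each case $T_*=\infty$.

*One-sided and centred differences.* For $q(u)=-cu$, Theorem 1.2 is the first part of the conjecture. Its condition on the mesh cannot be weakened. Indeed, take $c=1$ and $u_0\equiv-1$, and suppose that $\delta/\varepsilon\to\lambda_*>0$ along a subsequence. By Theorem 1.4, the limit on $[0,1]$ solves $\dot k=1/(4-2\lambda_*k)$, so it differs from $-1+t/4$.

*Upwind differences on a fine mesh.* For $q(u)=|u|$ and $\delta\ll\varepsilon$, the limit solves
$$\partial_t\bar u+\tfrac12\partial_x\bar u^2=-\tfrac14\operatorname{sgn}\bar u.$$
The vanishing noise thus leaves behind a dry friction, which brings $\bar u$ to rest by time $4\|u_0\|_{L^\infty}$.

*Upwind differences on a coarse mesh.* For $u_0$ positive and bounded away from zero, and $\varepsilon\ll\delta$, the limit solves $\partial_t\log\bar u+\partial_x\bar u=0$. A shock from $a$ to $b$ travels at speed $(a-b)/\log(a/b)$ instead of $(a+b)/2$. When $\varepsilon=0$, the scheme is monotone and conservative in $\log u$, a classical situation [3]. The content of Theorem 1.3 is that this limit persists whenever $\varepsilon=o(\delta)$.

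**Remark 1.5.** Downwind schemes are treated in Proposition 5.3. For $\varepsilon\ll\delta$, we make no claim about the centred scheme or about data whose range contains a zero of $f'$. For $\delta\asymp\varepsilon$, we do not treat shocks.

Section 2 deduces the three theorems from two convergence statements. Section 3 collects the deterministic ingredients. Section 4 contains the central estimate, Proposition 4.3, and Section 5 derives the convergence statements from it.

## 2. Proof of the main results

Fix a sequence $(\varepsilon,\delta)\to0$, and set $h=\varepsilon+\delta$ and $\sigma^2=\varepsilon/\delta$. From now on, $c$ and $C$ denote positive constants independent of $(\varepsilon,\delta)$, and $h$ is taken sufficiently small. The measure on $\mathbb T$ is normalized. We write $\langle\cdot\rangle$ for the average over the grid, so that $\nabla_+$ and $\nabla_-$ are adjoint.

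The scheme reads
$$du=\frac h{\delta^2}\sum_\pm r_\pm(u)\nabla_\pm u\,dt+\sigma\,dW,\qquad r_\pm=\rho\mp\frac{\delta}{2h}f',\qquad \rho=\frac{\varepsilon+\delta q/2}{h}.\tag{2.1}$$

We first localize the coefficients. Choose a compact interval $I$ whose interior contains the range of $\bar u$. For Theorem 1.2, we require it to contain the ranges of $\bar u$ and $k^\pm$ up to some time $T'\in(T,T_*)$. Let $\varpi$ be a smooth map that is the identity on $I$, is constant near $\pm\infty$, and takes values in a small neighbourhood of $I$.

Replace $f'$ and $q$ by $f'\circ\varpi$ and $q\circ\varpi$. The new scheme has global solutions, and agrees with the old one until it leaves $I$. We shall see that the probability of leaving $I$ before time $T$ tends to zero.

For Theorems 1.3 and 1.4, we choose $I$ and $\varpi$ so that the hypotheses on $f'$ and $q$ hold on the range of $\varpi$. The reflection $x\mapsto-x$ interchanges $r_+$ and $r_-$. In all three theorems we may therefore assume that
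$$c\le r_+\le C,\qquad 0\le r_-\le C\qquad\text{on }\mathbb R.\tag{2.2}$$
In particular $c\le\rho\le C$. The localization and (2.2) remain in force throughout, except in Sections 3.1 and 5.3.

We work with the variable
$$w=H(u),\qquad H(u)=\int_0^u\frac{dl}{\rho(l)},$$
and define $F$, $s$ and $\beta$ by
$$F'(w)=f'(u),\qquad s(w)=\frac{S_\lambda(u)}{\rho(u)}=-\frac{\varepsilon\,q'(u)}{4h\rho(u)^2},\qquad\beta(w)=\frac1{\rho(u)}.$$
Uniformly in $(\varepsilon,\delta)$, the functions $H$, $H^{-1}$ and $F'$ are Lipschitz, and $F'$, $s$ and $\beta$ are bounded. Both alternatives in Assumption 1.1 give $q''\ge-C$ in the sense of distributions. Hence
$$s'\le C,\qquad S_\lambda'\le C.\tag{2.3}$$
Finally, we fix the scales
$$\ell=h^{2/3},\qquad\theta=h^{3/10},\qquad\gamma=h^{1/10},\qquad\omega=\delta^{2/5}.\tag{2.4}$$

**Remark 2.1.** From [7] we take two ideas: to locate the correction in the quadratic defect of the discrete chain rule, and to subtract only the high frequencies of the stochastic convolution.

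A single subtraction is not enough here. Removing the frequencies above $1/\ell$ leaves errors of order $h/\ell$ and $\ell/h$ in the entropy balance, and these cannot both be small. For the Kruzhkov entropy at level $k$, we therefore subtract a field transported at the speed $F'(k)$. The second error then becomes essentially $\ell^2/h$, which explains the choice of $\ell$.

Gaussian fields indexed by a frozen coefficient occur in [15], and entropies centred at nonconstant solutions occur in [2].

*Proof of Theorem 1.4.* After localization, $S_\lambda\to S_{\lambda_*}$ with all derivatives. The characteristics
$$\dot X=f'(V),\qquad\dot V=S_\lambda(V),\qquad (X,V)(0)=(x,u_0(x))$$
therefore converge in $C^2$ to those of $\bar u$. The limiting map $x\mapsto X(t,x)$ is a diffeomorphism for each $t\le T$, because $\bar u$ is smooth.

For small $h$, equation (1.3) with source $S_\lambda$ thus has a solution $\bar u_\lambda$ that is bounded in $C^2$ and converges uniformly to $\bar u$. Proposition 5.1 gives $u-\bar u_\lambda\to0$ uniformly, in probability. In particular, $u$ stays in $I$ with probability tending to one. $\square$

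*Proof of Theorems 1.2 and 1.3.* Let $u^-$ and $u^+$ solve (2.1) with the same noise as $u$, starting from the constants $\operatorname{ess\,inf}u_0$ and $\operatorname{ess\,sup}u_0$. The noise is additive, and by (2.2) the drift at each site is nondecreasing in the neighbouring values. The comparison principle for cooperative systems gives $u^-\le u\le u^+$.

Apply Proposition 5.1 to $u^\pm$ and the spatially constant solutions of $\dot k=S_\lambda(k)$. In Theorem 1.2, $S_\lambda\to S_0$ uniformly, so these solutions converge to $k^\pm$ by (2.3). In Theorem 1.3, they converge to constants.

In both cases, $u$ stays in $I$ on $[0,T]$ with probability tending to one. Proposition 5.2 now gives (1.4) for $p=1$, and the uniform bound gives it for all finite $p$. $\square$

## 3. Analytic tools

### 3.1. Entropy solutions

For a smooth bounded source with $S'\le C$, Kruzhkov's theory [12] provides a unique entropy solution of (1.3). It also gives the comparison principle and the estimate
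$$\|\bar u(t)-\bar v(t)\|_{L^1}\le e^{Ct}\|\bar u(0)-\bar v(0)\|_{L^1}.$$

For the source $S_0$ and $T<T_*$, cut off $S_0$ outside an interval containing the ranges of $k^\pm$ in its interior, and mollify it. The bounds on $|S|$ and $\sup S'$ are uniform in the mollification. The estimate above gives a uniform $L^1$ modulus of continuity in space, and the equation then gives one in time.

A subsequence therefore converges in $C([0,T];L^1)$, with the sources converging weak-$*$. The limit is an entropy solution lying between $k^-$ and $k^+$. Uniqueness is a consequence of Theorem 1.2, whose proof applies to any entropy solution.

### 3.2. The discrete chain rule

Define $A_\pm$ by $A_\pm'(H(u))=r_\pm(u)$. Then $A_\pm'$ satisfy (2.2), and
$$\frac h\delta(A_-'-A_+')=F',\qquad \operatorname{Lip}(A_\pm')+\operatorname{Lip}(\beta)\le C\frac\delta h.\tag{3.1}$$
Put
$$g=-\frac{\delta f'}{2h\rho},\qquad\kappa=\|g'\|_{L^\infty}+\|g''\|_{L^\infty}.$$
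If $q=|f'|$, then $g'=-\varepsilon\delta f''/(2h^2\rho^2)$, which is Lipschitz. Consequently
$$\kappa\le C\delta/h\quad\text{always},\qquad\kappa\le C\varepsilon\delta/h^2\quad\text{if }q=|f'|.\tag{3.2}$$
In particular, $\kappa\to0$ in Theorems 1.2 and 1.3.

The next lemma shows that, apart from the source $s$, the drift of $w$ is conservative up to a cubic remainder.

**Lemma 3.1.** *With $J=\nabla_+w$, one has*
$$dw=\Big(\frac h{\delta^2}\Big[\sum_\pm\nabla_\pm A_\pm(w)+\nabla_-R_2+R_3\Big]+s(w)\Big)dt+\sigma\beta(w)\,dW,$$
*where $|R_2|\le C\kappa J^2$ and $|R_3|\le C\kappa|J|^3$.*

*Proof.* Since $H'$ is Lipschitz, the Itô–Tanaka and occupation time formulas apply to $H(u)$ [16, Chapter VI]. The second-order term is $\sigma^2H''(u)/2=s(w)$.

Next, $r_\pm/\rho=1\pm g$ is the derivative of $A_\pm\circ H$. Let
$$R_\pm=(1\pm g(u))\nabla_\pm u-\nabla_\pm A_\pm(w).$$
With $a=u(x)$ and $b=u(x+\delta)$, we have
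$$R_+(x)=g(a)(b-a)-\int_a^bg,\qquad R_-(x+\delta)=g(b)(b-a)-\int_a^bg.$$
Set $R_2(x)=R_-(x+\delta)$ and $R_3=R_++R_2$, so that $R_++R_-=\nabla_-R_2+R_3$. The bounds on $R_2$ and $R_3$ are the error bounds for the rectangle and trapezoid rules. $\square$

### 3.3. Admissible entropies

Fix $M>0$ and let $K=[-M-1,M+1]$. Consider positive weights $\varphi_1,\varphi_2$ on $[0,T]\times\mathbb T\times K$ that are Lipschitz in $t$ and $C^2$ in $(x,k)$. They may depend on $(\varepsilon,\delta)$. Write $\varphi=\varphi_1+\varphi_2$.

We call the weights *admissible* if, for some $L$ independent of $(\varepsilon,\delta)$,
$$|\partial_t\varphi_i|+|\partial_x\varphi_i|+|\partial_k\varphi_i|+\gamma|\partial_x^2\varphi_i|\le L\gamma^{-1}\varphi_i,\tag{3.3}$$
$$\varphi_1(k)\le L\varphi(l),\quad\varphi_2(l)\le L\varphi(k)\qquad(k\le l),\tag{3.4}$$
$$\varphi(k)+\varphi(l)\le L\int_0^1(1-r)\,\varphi\big((1-r)k+rl\big)\,dr\qquad(k,l\in K).\tag{3.5}$$
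By (3.3), a displacement of order $\theta$ in $x$ or $k$ changes $\varphi_i$ by a bounded factor. By (3.4), we have $\varphi\le L(\varphi(k)+\varphi(l))$ between $k$ and $l$.

Let $m_1(y)=y\vee0$ and $m_2(y)=(-y)\vee0$. The associated entropy and entropy flux are
$$\eta(t,x,w)=\sum_i\int_K\varphi_i\,m_i(w-k)\,dk,$$
$$\psi(t,x,w)=\sum_i\int_K\varphi_i\,m_i'(w-k)\big(F(w)-F(k)\big)\,dk.$$
With $\partial_t$ and $\partial_x$ taken at fixed $w$, we set
$$\mathcal L\eta=\partial_t\eta+\partial_x\psi+s\,\partial_w\eta.$$

## 4. Probabilistic tools

Split $W=W^<+W^>$ according to whether the Fourier mode $n\in(-N/2,N/2]$ satisfies $|n|\le1/\ell$. For $k\in K$, let $z^k$ solve
$$dz^k=\frac h{\delta^2}\sum_\pm A_\pm'(k)\nabla_\pm z^k\,dt+\sigma\beta(k)\,dW^>,\qquad z^k(0)=0.$$
Define
$$\tau_0=T\wedge\inf\Big\{t:\ \sup_{k,x}|z^k(t,x)|\ge\theta/4\ \text{ or }\ \sup_{k,x}|\nabla_+z^k(t,x)|\ge\omega\Big\}.$$

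**Lemma 4.1.** *One has $\mathbb P(\tau_0<T)\to0$.*

*Proof.* Each Fourier coefficient $\hat z_n^k$ is an Ornstein–Uhlenbeck process whose noise has variance at most $C\varepsilon$ per unit time. Its rate is
$$\mu_n(k)=\frac h{\delta^2}\sum_\pm A'_\pm(k)(1-e^{\pm in\delta}).$$
By (2.2) and (3.1), we have $\operatorname{Re}\mu_n\ge chn^2$, $|\mu_n|\le Cn^2$ and $\operatorname{Lip}(\mu_n)\le C|n|$. The Itô isometry gives
$$\mathbb E|\hat z_n^k(t)|^2\le Cn^{-2},\qquad\mathbb E|\hat z_n^k(t)-\hat z_n^{k'}(t')|^2\le C\big(|t-t'|+n^2|k-k'|^2\big).$$
Extend $z^k$ to $\mathbb T$ by its Fourier series. Summing over $n$ yields $\mathbb E|z^k|^2\le C\ell$ and $\mathbb E|\nabla_+z^k|^2\le C\delta$.

For either field, the increment between two points $(t,x,k)$ at distance $d$ has variance at most
$$C\sum_{n\ne0}(n^{-2}\wedge n^2d)\le Cd^{1/4}.$$
Interpolate between these bounds and apply Kolmogorov's criterion [16, Chapter I], using the equivalence of Gaussian moments. For every $a>0$, this gives
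$$\mathbb E\sup_{t,x,k}|z^k|\le C_a\ell^{1/2-a},\qquad\mathbb E\sup_{t,x,k}|\nabla_+z^k|\le C_a\delta^{1/2-a}.$$
For small $a$, these quantities are $o(\theta)$ and $o(\omega)$ respectively. $\square$

The following crude bound is needed because $\delta$ may be arbitrarily small compared with $\varepsilon$. Hölder norms are taken over the grid.

**Lemma 4.2.** *Let $u_0$ be Lipschitz and $\delta\le h^2$. Let $\tau\le T$ be a stopping time such that $\|u(t)\|_{L^\infty}\le C$ for $t\le\tau$. Then*
$$\mathbb E\sup_{t\le\tau}\|u(t)\|_{C^{1/5}}\le Ch^{-2}.$$

*Proof.* Here $\varepsilon\ge h/2$. Write the drift as $\varepsilon\Delta_\delta u+\mathcal N$, where
$$\mathcal N=\delta^{-1}\sum_\pm b_\pm(u)\nabla_\pm u,\qquad b_\pm=(q\mp f')/2.$$
For a constant $\Lambda\ge1$ to be chosen, set $P_t=e^{t(\varepsilon\Delta_\delta-\Lambda/\varepsilon)}$ and $Z(t)=\sigma\int_0^tP_{t-r}\,dW(r)$. Define
$$\tilde u(t)=P_tu(0)+\int_0^{t\wedge\tau}P_{t-r}\big(\Lambda\varepsilon^{-1}u+\mathcal N\big)(r)\,dr+Z(t).\tag{4.1}$$
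Then $\tilde u=u$ up to time $\tau$.

The Fourier computation of Lemma 4.1 gives $\mathbb E|\nabla_+Z|^2\le C\delta$. It also bounds the variance of an increment of $Z$ over a space–time distance $d$ by $C\sum_n(n^{-2}\wedge d)\le Cd^{1/2}$. Hence $\mathbb E\sup_t\|Z(t)\|_{C^{1/5}}\le C$.

The kernel of $\nabla_+P_t$ has $\ell^1$ norm at most $C\delta(\varepsilon t)^{-1/2}e^{-\Lambda t/\varepsilon}$. The finite quantity $G=\sup_{t,x}(\mathbb E|\nabla_+\tilde u(t,x)|^4)^{1/4}$ therefore satisfies
$$G\le C\sqrt\delta+C\Lambda^{-1/2}\big(\Lambda\delta/\varepsilon+G\big),$$
with $C$ independent of $\Lambda$. Fix $\Lambda$ large. Since $\delta/\varepsilon\le2\sqrt\delta$, we obtain $G\le C\sqrt\delta$.

If $B_\pm'=b_\pm$, then
$$\mathcal N=\delta^{-1}\sum_\pm\nabla_\pm B_\pm(u)+\mathcal R,\qquad|\mathcal R|\le C\delta^{-1}\sum_\pm|\nabla_\pm u|^2.$$
The bound on $G$ gives $\mathbb E\int_0^\tau\|\mathcal R\|_{L^2}^2\,dt\le C$. Moreover, Cauchy–Schwarz in Fourier variables gives
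$$\|P_t\|_{L^2\to C^{1/5}}\le C(\varepsilon t)^{-3/8},\qquad\|\delta^{-1}\nabla_\pm P_t\|_{L^2\to C^{1/5}}\le C(\varepsilon t)^{-7/8}.$$
Inserting these estimates into (4.1) bounds the required expectation by $C\varepsilon^{-11/8}$. $\square$

We now prove the entropy inequality. For a function $\eta(t,x,w)$, write $\langle\eta\rangle_t$ for the grid average of $\eta(t,x,w(t,x))$.

**Proposition 4.3.** *For admissible weights there are constants $\kappa_0,C>0$ with the following property. If $\tau\le\tau_0$ is a stopping time such that*
$$|w|\le M,\qquad\kappa|\nabla_+w|\le\kappa_0\qquad\text{for }t\le\tau,\tag{4.2}$$
*then*
$$\mathbb E\langle\eta\rangle_\tau\le\langle\eta\rangle_0+\mathbb E\int_0^\tau\langle\mathcal L\eta\rangle_t\,dt+Ch^{1/5}\,\mathbb E\Big[\langle\varphi\rangle_0+\langle\varphi\rangle_\tau+\int_0^\tau\langle\varphi\rangle_t\,dt\Big].$$

*Proof.* All estimates are made at times $t\le\tau$. Let $j$ be a smooth even probability density, supported in $[-1,1]$ and positive on $(-1,1)$. Set $j_\theta=\theta^{-1}j(\cdot/\theta)$ and $\chi_i=m_i*j_\theta$, so that $\chi_i''=j_\theta$.

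With $v=v^k=w-z^k$, we apply Itô's formula to
$$\mathcal V=\sum_i\int_K\big\langle\varphi_i\,\chi_i(v^k-k)\big\rangle\,dk.$$
We write $Y_i=\chi_i'(v-k)$ and
$$\hat\varphi(x)=\varphi(t,x,w(x))+\varphi(t,x,w(x+\delta)).$$
Note that $\langle\hat\varphi\rangle\le C\langle\varphi\rangle_t$.

The functions $\chi_1(v-k)$ and $Y_1$ vanish unless $k\le w+2\theta$. Likewise, $\chi_2(v-k)$ and $Y_2$ vanish unless $k\ge w-2\theta$. By (3.3) and (3.4),
$$\varphi_i(t,x,k)\le C\hat\varphi(x)\tag{4.3}$$
whenever the corresponding condition holds at $x$ or at $x+\delta$. In particular,
$$|\mathcal V(t)-\langle\eta\rangle_t|\le C\theta\langle\varphi\rangle_t.\tag{4.4}$$

*Step 1: the equation for $v$.* Put
$$\Gamma_\pm=A_\pm(w)-A_\pm(v)-A_\pm'(k)z^k,\qquad\Gamma(x)=\Gamma_-(x)-\Gamma_+(x+\delta)+R_2(x).$$
Lemma 3.1 gives
$$dv=\Big(\frac h{\delta^2}\Big[\sum_\pm\nabla_\pm A_\pm(v)+\nabla_-\Gamma+R_3\Big]+s(w)\Big)dt+d\mathcal M,$$
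where
$$d\mathcal M=\sigma\big(\beta(w)-\beta(k)\big)\,dW+\sigma\beta(k)\,dW^<.$$
Since $\Gamma_\pm=\int_0^{z^k}\big(A_\pm'(v+l)-A_\pm'(k)\big)\,dl$, it follows from (3.1) that
$$|\Gamma(x)|\le C\frac{\delta\theta}h\big(\theta+|v(x)-k|+|v(x+\delta)-k|\big)+C\kappa J^2.\tag{4.5}$$

*Step 2: the Itô term and the source.* We have $\sigma^2\delta^2/h^2\le1$, and $W^<$ contains at most $3/\ell$ modes. At each site, the quadratic variation of $\mathcal M$ therefore grows at rate at most $C(|w-k|^2+h/\ell)$. Since $j_\theta(v-k)$ vanishes for $|w-k|>2\theta$, the second-order term in $d\mathcal V$ is at most
$$C(\theta^2+h/\ell)\langle\varphi\rangle_t\,dt.$$
Also, $Y_i=m_i'(w-k)$ for $|w-k|>2\theta$. Using (3.3) and (4.3), we obtain
$$\sum_i\int_K\big\langle\partial_t\varphi_i\,\chi_i(v-k)+\varphi_iY_i\,s(w)\big\rangle\,dk=\langle\partial_t\eta+s\,\partial_w\eta\rangle_t+O(\theta/\gamma)\langle\varphi\rangle_t.$$

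*Step 3: flux and dissipation.* Define
$$Q_{i,\pm}=\int^v\chi_i'(l-k)A_\pm'(l)\,dl,$$
with lower limit $k-\theta$ for $i=1$ and $k+\theta$ for $i=2$. Then
$$Y_i\nabla_\pm A_\pm(v)=\nabla_\pm Q_{i,\pm}-\int_{v(x)}^{v(x\pm\delta)}\big(\chi_i'(l-k)-Y_i(x)\big)A_\pm'(l)\,dl.$$
By convexity and (2.2), the last integral is nonnegative. For the sign $+$, it is at least $cB$, where
$$B=(\nabla_+v)^2\int_0^1(1-r)\,j_\theta(v_r-k)\,dr,\qquad v_r=v(x)+r\nabla_+v(x).$$

Summation by parts, Taylor's formula and (3.3) give
$$\frac h{\delta^2}\sum_\pm\langle\varphi_i\nabla_\pm Q_{i,\pm}\rangle=\frac h\delta\big\langle(Q_{i,-}-Q_{i,+})\,\partial_x\varphi_i\big\rangle+O(h/\gamma^2)\langle\varphi\rangle_t.$$
By (3.1),
$$\frac h\delta(Q_{i,-}-Q_{i,+})=m_i'(w-k)\big(F(w)-F(k)\big)+O(\theta).$$
Both $Q_{i,\pm}$ and this error vanish outside the range of $k$ covered by (4.3). The terms containing $A_\pm(v)$ therefore contribute to the drift of $\mathcal V$ at most
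$$\langle\partial_x\psi\rangle_t+C\Big(\frac\theta\gamma+\frac h{\gamma^2}\Big)\langle\varphi\rangle_t-\frac{ch}{\delta^2}\int_K\langle\varphi B\rangle\,dk.$$

*Step 4: the remainders.* It remains to treat
$$\frac h{\delta^2}\sum_i\int_K\big\langle\Gamma\,\nabla_+(\varphi_iY_i)+\varphi_iY_iR_3\big\rangle\,dk.$$
Write $\nabla_+(\varphi_iY_i)=\varphi_iX+Y_i(x+\delta)\nabla_+\varphi_i$, where
$$X=\nabla_+Y_i=\nabla_+v\int_0^1j_\theta(v_r-k)\,dr$$
does not depend on $i$.

For the term containing $\nabla_+\varphi_i$, use (3.3), (4.3) and the bound $|\Gamma|\le C\delta\theta/h+C\kappa J^2$. The remainders, together with the dissipation of Step 3, are then at most $C(\theta/\gamma)\langle\varphi\rangle_t+\langle\mathcal E\rangle$, where
$$\mathcal E=\frac h{\delta^2}\Big[\int_K\varphi\,\big(|\Gamma X|-cB\big)\,dk+C\kappa J^2\Big(\frac\delta\gamma+|J|\Big)\hat\varphi\Big].$$

*Step 5: absorption.* We claim that $\mathcal E\le Ch^{1/5}\hat\varphi$ at every site. If $X\ne0$, then $|v_r-k|\le\theta$ for some $r$. Since $|\nabla_+v-J|\le\omega$ and $\omega=o(\theta)$, the bound (4.5) then gives
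$$|\Gamma|\le C\frac{\delta\theta}h(\theta+|J|)+C\kappa J^2.\tag{4.6}$$

Suppose first that $|J|\le2\omega$. Then $X$ vanishes unless $|k-w(x)|\le2\theta$, and where $X\ne0$ we have $|\Gamma|\le C\delta\theta^2/h$ by (3.2).

The quantity $B$ is the first-order Taylor remainder of the convex function $\chi_i$, whose derivative has Lipschitz constant at most $C/\theta$. Thus $B\ge c\theta X^2$, and so $|\Gamma X|-cB\le C\Gamma^2/\theta$. Integrating over those $k$ for which $X\ne0$, we get
$$\mathcal E\le C\Big(\frac{\theta^4}h+\frac{\omega^2}\gamma+\frac{\omega^3}\delta\Big)\hat\varphi\le Ch^{1/5}\hat\varphi.$$

Suppose next that $|J|>2\omega$. Then $|J|/2\le|\nabla_+v^k|\le2|J|$ for every $k$. With $w_r=w(x)+rJ$, we also have $|v_r^k-w_r|\le\theta/4$. Therefore
$$\frac c\theta\,\mathbf 1_{|k-w_r|\le\theta/4}\le j_\theta(v_r^k-k)\le\frac C\theta\,\mathbf 1_{|k-w_r|\le2\theta}.$$
By (3.3), the integral $\int_K\varphi\,j_\theta(v^k_r-k)\,dk$ is comparable to $\varphi(t,x,w_r)$. Conditions (3.5) and (3.4) now give
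$$\int_K\varphi B\,dk\ge cJ^2\hat\varphi,\qquad\int_K\varphi|X|\,dk\le C|J|\hat\varphi.$$
Together with (4.6), this yields
$$\mathcal E\le\frac h{\delta^2}J^2\Big[-c+C\Big(\theta+\kappa|J|+\frac\delta\gamma\Big)\Big]\hat\varphi+C\frac{\theta^2}\delta|J|\hat\varphi.$$
If $\kappa_0$ and $h$ are small, the bracket is at most $-c/2$. Young's inequality then gives $\mathcal E\le C\theta^4h^{-1}\hat\varphi=Ch^{1/5}\hat\varphi$, which proves the claim.

By (2.4), all the errors in Steps 2–4 are also at most $Ch^{1/5}\langle\varphi\rangle_t$. For fixed $(\varepsilon,\delta)$, the stochastic integrands are bounded up to time $\tau$. Taking expectations and using (4.4) completes the proof. $\square$

**Corollary 4.4.** *Suppose in addition that $\mathcal L\eta\le C_1\eta$ and $h^{1/5}\varphi/\eta\to0$, uniformly for $|w|\le M$. Then, for small $h$ and every $\tau$ as above,*
$$\mathbb E\langle\eta\rangle_\tau\le3e^{(2C_1+1)T}\langle\eta\rangle_0.$$

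*Proof.* For small $h$ we have $Ch^{1/5}\varphi\le\eta/2$. Apply Proposition 4.3 at $t\wedge\tau$ and use Gronwall's lemma. $\square$

## 5. Convergence of the approximations

### 5.1. Smooth solutions

Our first choice of weights gives a relative entropy estimate in the spirit of [5].

**Proposition 5.1.** *Let $u_0$ be smooth, and let $\bar u_\lambda$ solve (1.3) on $[0,T]$ with $S=S_\lambda$, where $\lambda=\delta/\varepsilon$. Suppose that $\bar w=H(\bar u_\lambda)$ is Lipschitz in $t$ and $C^2$ in $x$, with $\bar w$, $\partial_t\bar w$, $\partial_x\bar w$ and $\partial_x^2\bar w$ bounded uniformly in $(\varepsilon,\delta)$. Then*
$$\sup_{t\le T}\|u(t)-\bar u_\lambda(t)\|_{L^\infty}\to0\quad\text{in probability}.$$

*Proof.* Take $M\ge\sup|\bar w|+1$, $n=200$, and
$$\varphi_i=\gamma^n+m_i\big(k-\bar w(t,x)\big)^n.$$
Young's inequality gives (3.3), and monotonicity in $k$ gives (3.4). Since $\varphi=2\gamma^n+(k-\bar w)^n$ is a nonnegative polynomial in $k$, condition (3.5) follows from the equivalence of norms on polynomials of degree at most $n$.

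With $y=w-\bar w$, we have
$$\eta=\frac{y^{n+2}}{(n+1)(n+2)}+\gamma^n\int_K|w-k|\,dk\asymp y^{n+2}+\gamma^n.$$
Since $h^{1/5}=\gamma^2$, this gives $h^{1/5}\varphi/\eta\le C\gamma^{4/(n+2)}\to0$.

Next,
$$\partial_x\psi=-\partial_x\bar w\int_{\bar w}^w(l-\bar w)^nF'(l)\,dl=-\frac{y^{n+1}}{n+1}F'(\bar w)\,\partial_x\bar w+O(y^{n+2}).$$
The function $\bar s=\partial_t\bar w+F'(\bar w)\partial_x\bar w$ lies in $[s(\bar w+),s(\bar w-)]$. Hence, by (2.3),
$$\mathcal L\eta=\frac{y^{n+1}}{n+1}\big(s(w)-\bar s\big)+O(y^{n+2}+\gamma^n)\le C\eta.$$

Fix a small $a>0$ and let $\tau=\tau_0\wedge\inf\{t:\max_x|y(t,x)|\ge a\}$. Up to time $\tau$ we have $|\nabla_+w|\le2a+C\delta$. Since $\kappa$ is bounded, (4.2) holds. As $y(0)=O(\delta)$, Corollary 4.4 gives
$$\mathbb E\langle y^{n+2}\rangle_\tau\le C\gamma^n=Ch^{20}.\tag{5.1}$$

Consider the event $\{\max_x|y(\tau,x)|\ge a\}$. If $\delta>h^2$, a single site already gives $\langle y^{n+2}\rangle_\tau\ge c_ah^2$ on this event.

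If $\delta\le h^2$, Lemma 4.2 gives $\|y(\tau)\|_{C^{1/5}}\le h^{-3}$ outside an event of probability $O(h)$. Then $|y(\tau)|\ge a/2$ on a fraction at least $c_ah^{15}$ of the grid, so $\langle y^{n+2}\rangle_\tau\ge c_ah^{15}$.

In both cases, (5.1) shows that the event has probability tending to zero. Lemma 4.1 finishes the proof. $\square$

### 5.2. Solutions with shocks

Our second choice of weights implements the doubling of variables of Kruzhkov [12] and Kuznetsov [13].

**Proposition 5.2.** *In the setting of Theorem 1.2 or 1.3, suppose that $u$ stays in $I$ on $[0,T]$ with probability tending to one. Then (1.4) holds with $p=1$.*

*Proof.* The functions $H$ and $F'$ converge locally uniformly to limits $H_*$ and $F_*'$. In Theorem 1.2, $H_*$ is the identity, and we put $s_*=S_0$. In Theorem 1.3, $H_*'=2/|f'|$, so $H_*$ is an affine function of $\Phi$, and we put $s_*=0$.

In both cases, $\bar w=H_*(\bar u)$ is an entropy solution with flux $F_*$ and source $s_*$, defined slightly beyond time $T$. Denote its source term by $\bar s$. Choose $M$ so that $|H|\le M-1$ on $I$. Uniformly for $|w|\le M$,
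$$s(w)=s_*\big(w+o(1)\big)+o(1).\tag{5.2}$$

Fix a small $a>0$. Let $\zeta$ be a smooth probability density compactly supported in $(0,a)\times(-a,a)$, with $\|\nabla\zeta\|_{L^1}\le C/a$. Write
$$[G](t,x)=\iint\zeta(r,y)\,G(t+r,x+y)\,dr\,dy.$$
We choose
$$\varphi_1=\varphi_2=a+\big[j_{a^2}(k-\bar w)\big].$$
These weights are smooth, positive and independent of $(\varepsilon,\delta)$, and hence admissible. With $\Theta=|\cdot|*j_{a^2}$,
$$\eta=[\Theta(w-\bar w)]+a\int_K|w-k|\,dk\ge a,$$
so $h^{1/5}\varphi/\eta\to0$. In the rest of the proof, $C$ is independent of $a$, and $o(1)$ refers to $h\to0$ at fixed $a$.

For fixed $w$, the convex entropy $\Theta(w-\cdot)$ has the flux
$$\Psi(w,\bar w)=\int j_{a^2}(l)\operatorname{sgn}(w-l-\bar w)\big(F_*(w-l)-F_*(\bar w)\big)\,dl.$$
The entropy inequality for $\bar w$ gives
$$\partial_t[\Theta(w-\bar w)]+\partial_x[\Psi(w,\bar w)]\le-[\Theta'(w-\bar w)\,\bar s].$$

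Up to a term independent of $x$, the flux $\psi$ is obtained from $[\Psi]$ by replacing $F_*(w-l)-F_*(\bar w)$ with $F(w)-F(\bar w+l)$. These two expressions differ by at most $Ca^2+o(1)$. Thus $|\partial_x\psi-\partial_x[\Psi]|\le Ca+o(1)$, and
$$\mathcal L\eta\le\big[\Theta'(w-\bar w)\big(s(w)-\bar s\big)\big]+Ca+o(1).$$
The function $\Theta'$ is odd, nondecreasing, Lipschitz and bounded by one. By (5.2) and $s_*'\le C$, the first term is at most $C[|w-\bar w|]+o(1)$. Since $\Theta\ge|\cdot|$ and $\eta\ge a$, we conclude that $\mathcal L\eta\le C_1\eta$ for small $h$, with $C_1$ independent of $a$.

Because $\bar w$ is continuous in time with values in $L^1$, its space–time translates converge to it in $L^1(\mathbb T)$, uniformly for $t\le T$. Hence there is a function $e(a)$, tending to zero with $a$, such that
$$\big|\langle\eta\rangle_t-\|w(t)-\bar w(t)\|_{L^1}\big|\le e(a)+C\delta/a\tag{5.3}$$
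whenever $\|w(t)\|_{L^\infty}\le M$.

Given $b>0$, let $\tau$ be the minimum of $\tau_0$ and the first time at which $\|w\|_{L^\infty}\ge M$ or $\|w-\bar w\|_{L^1}\ge b$. Since $\kappa\to0$ by (3.2), condition (4.2) holds for small $h$. We also have $\|w(0)-\bar w(0)\|_{L^1}\to0$. Corollary 4.4 and (5.3) therefore give
$$\limsup_{h\to0}\mathbb E\|w(\tau)-\bar w(\tau)\|_{L^1}\le Ce(a).$$
Letting $a\to0$ shows that $\mathbb P(\|w(\tau)-\bar w(\tau)\|_{L^1}\ge b)\to0$. The other two reasons for stopping before $T$ have vanishing probability, by Lemma 4.1 and the hypothesis. The claim for $u$ follows because $H^{-1}$ is uniformly Lipschitz and $H\to H_*$. $\square$

### 5.3. Downwind schemes

Constants are stationary solutions of (1.2) when $\varepsilon=0$. The next result therefore shows that the noise is not irrelevant in the downwind case, even if $\varepsilon$ is an arbitrarily high power of $\delta$.

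**Proposition 5.3.** *Let $u_0$ be continuous, with $q(u_0)<0$ everywhere. Suppose that $\delta\to0$, $\varepsilon/\delta\to0$ and $\delta\log(1/\varepsilon)\to0$. Then there is $a>0$ such that, for every $T>0$,*
$$\mathbb P\Big(\sup_{t\le T}\|u(t)-u(0)\|_{L^\infty}\le a\Big)\to0.$$

*Proof.* Let $V\subset\mathbb R^N$ be the cube of radius $a$ around $u(0)$, and let $\mathcal B$ be the drift in (1.2). On $V$ we have $|\nabla_\pm u|\le2a+o(1)$ and $|\mathcal B|^2\le C\delta^{-3}$. With $b_\pm=(q\mp f')/2$ and $a$ small,
$$\frac{\partial\mathcal B_x}{\partial u(x)}=-\frac{2\varepsilon}{\delta^2}-\frac{q(u)}\delta+\frac1\delta\sum_\pm b_\pm'(u)\nabla_\pm u\ge\frac c\delta\qquad\text{on }V.$$

Put $t_0=\varepsilon\delta^2$ and condition on the increments of $W$ after $t_0$. Let $\mathcal U$ be the set of states at time $t_0$ whose trajectories remain in $V$ until time $T$. Liouville's formula gives
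$$|\mathcal U|\le(2a)^Ne^{-cN(T-t_0)/\delta}.$$

On $[0,t_0]$, remove the drift up to the exit time from $V$ by Girsanov's theorem. The density has bounded second moment, because $t_0|\mathcal B|^2/\sigma^2\le C$ on $V$. By Cauchy–Schwarz, the probability in the statement is at most
$$C\Big((2a)^Ne^{-cN(T-t_0)/\delta}\,(2\pi\sigma^2t_0)^{-N/2}\Big)^{1/2}\le C\Big(\frac{2a\,e^{-cT/(2\delta)}}{\varepsilon\sqrt\delta}\Big)^{N/2},$$
which tends to zero. $\square$

## References

[1] Alabert, A. and Gyöngy, I. (2006). On numerical approximation of stochastic Burgers' equation. In *From Stochastic Calculus to Mathematical Finance* 1–15. Springer, Berlin.

[2] Audusse, E. and Perthame, B. (2005). Uniqueness for scalar conservation laws with discontinuous flux via adapted entropies. *Proc. Roy. Soc. Edinburgh Sect. A* **135** 253–265.

[3] Crandall, M. G. and Majda, A. (1980). Monotone difference approximations for scalar conservation laws. *Math. Comp.* **34** 1–21.

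[4] Cui, J. and Sun, L. (2026). Strong approximation of stochastic Burgers equations with space-time white noise. arXiv:2611.16930.

[5] Dafermos, C. M. (1979). The second law of thermodynamics and stability. *Arch. Ration. Mech. Anal.* **70** 167–179.

[6] Djurdjevac, A., Gerencsér, M. and Kremp, H. (2026). Higher order convergence rate in probability for approximations of the stochastic Burgers and Cahn–Hilliard equation. arXiv:2611.15228.

[7] Hairer, M. and Maas, J. (2012). A spatial version of the Itô–Stratonovich correction. *Ann. Probab.* **40** 1675–1714.

[8] Hairer, M., Maas, J. and Weber, H. (2014). Approximating rough stochastic PDEs. *Comm. Pure Appl. Math.* **67** 776–870.

[9] Hairer, M. and Matetski, K. (2016). Optimal rate of convergence for stochastic Burgers-type equations. *Stoch. Partial Differ. Equ. Anal. Comput.* **4** 402–437.

[10] Hairer, M. and Voss, J. (2011). Approximations to the stochastic Burgers equation. *J. Nonlinear Sci.* **21** 897–920. arXiv:1005.4438.

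[11] Hou, T. Y. and LeFloch, P. G. (1994). Why nonconservative schemes converge to wrong solutions: error analysis. *Math. Comp.* **62** 497–530.

[12] Kruzhkov, S. N. (1970). First order quasilinear equations in several independent variables. *Math. USSR-Sb.* **10** 217–243.

[13] Kuznetsov, N. N. (1976). Accuracy of some approximate methods for computing the weak solutions of a first-order quasi-linear equation. *USSR Comput. Math. Math. Phys.* **16** 105–119.

[14] Mariani, M. (2010). Large deviations principles for stochastic scalar conservation laws. *Probab. Theory Related Fields* **147** 607–648.

[15] Otto, F. and Weber, H. (2019). Quasilinear SPDEs via rough paths. *Arch. Ration. Mech. Anal.* **232** 873–950.

[16] Revuz, D. and Yor, M. (1999). *Continuous Martingales and Brownian Motion*, 3rd ed. Springer, Berlin.
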